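\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Sharp Rates and Sample Sizes for Subsampled Newton Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze Newton methods whose gradients and Hessians are estimated by sampling. The superlinear convergence theorem of Bollapragada, Byrd and Nocedal assumes a bound on the moments of the iterates. We show that the theorem fails without this hypothesis, and that a parameter-free line search and restart rule make the hypothesis unnecessary. The resulting method converges superlinearly in mean square from every starting point, and lower bounds show that our sampling conditions and our rate are sharp. We then study the worst-case expected contraction of one step with an exact gradient and $\beta$ Hessian samples. If $\kappa$ is the condition number of the components and $q=(\kappa-1)/\beta\le2/3$, the contraction factor is at most $q+q^2$ in every dimension. This is sharp as $\kappa\to\infty$, and for $\kappa\ge4$ and $q\le1/4$ we find the factor exactly. As a consequence, Newton-CG attains the local rate $1/2$ with $5\kappa$ Hessian samples. Earlier bounds are of order $\kappa^2$ or grow with the dimension.
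\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{prob}
\min_{w\in\R^d}F(w)=\E[F_i(w)],
\end{equation}
where $F_1,F_2,\dots$ are independent copies of a smooth, strongly convex random function. This covers expected risk minimization, and also finite sums sampled with replacement. For a sample $S$, let $F_S=|S|^{-1}\sum_{i\in S}F_i$. A subsampled Newton method draws a gradient sample $X_k$ and a Hessian sample $S_k$, and sets
\begin{equation}\label{iter}
w_{k+1}=w_k+\alpha_kp_k,\qquad p_k=-\nabla^2F_{S_k}(w_k)^{-1}\nabla F_{X_k}(w_k).
\end{equation}

Bollapragada, Byrd and Nocedal \cite{BBN} prove two local results in expectation for $\alpha_k=1$. Their Theorem~2.4 gives R-superlinear convergence when $|X_k|$ grows faster than geometrically, $|S_k|\to\infty$, and the initial samples are large. Their Theorem~3.2 gives the linear rate $1/2$ for a conjugate gradient (CG) implementation with exact gradients and $O(\kappa^2)$ Hessian samples. Both results assume that
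\begin{equation}\label{B1}
\E[\|w_k-w^*\|^2]\le\gamma\,(\E[\|w_k-w^*\|])^2\quad\text{for all }k.
\end{equation}
This is a condition on the output of the algorithm, and it can fail even for a quadratic in one variable.

The first part of this paper removes \eqref{B1}. Some change to the method is unavoidable, since unit steps need not converge in expectation even when $w_0=w^*$ (Proposition~\ref{cycle}). With a line search and a restart rule, we obtain superlinear convergence in mean square, with no condition on the starting point or on the initial sample sizes (Theorem~\ref{super}). The theorem also gives an explicit rate, and Theorem~\ref{lower} supplies matching lower bounds.

The second part determines how large the Hessian sample has to be. The usual approach makes the sampled Hessian accurate in all directions at once, at the price of a factor $\log d$. We estimate the error of the step directly and find its worst case (Theorem~\ref{step}). It follows that $5(\kappa-1)$ samples give the rate $1/2$ (Theorem~\ref{cg}), while $4.8(\kappa-1)$ samples are not enough for unit steps.

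\subsection{Related Work}

Condition \eqref{B1} reappears in later analyses in expectation, including work on interpolation \cite{Meng} and on Hessian averaging \cite{OB}. The recent survey \cite{BCS} also states the superlinear result under moment assumptions. Bellavia et al.\ \cite{BKK} use a line search to prove superlinear convergence in mean square for finite sums. In that result the gradient is eventually exact and the Hessian is accurate with high probability. Na et al.\ \cite{NDM} obtain superlinear rates in probability from exact gradients and averaged Hessians. In section~\ref{sec2} the gradient is noisy at every iteration, and its noise need only have two moments.

Roosta-Khorasani and Mahoney \cite{RM} bound the progress of each iteration in probability. Ye et al.\ \cite{YLZ} measure the error in the Hessian norm, as we do, and reduce the sample size to the order of a condition number times $\log d$. This is the best general bound for uniform sampling that we know of. Bounds in terms of an effective dimension appear in \cite{LWZ}, and precise rates of that kind for sketching and importance sampling appear in \cite{LESS,Niu}.

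The closest precedent for section~\ref{sec3} is the analysis of ridge regression by Mourtada and Rosasco \cite{MR}. They use exchangeability to bound moments of a regularized inverse covariance matrix, without logarithms, in terms of the parameter that we call $q$. Their estimates do not address the contraction of a Newton step. Our proof uses the decomposition of Hoeffding and of Efron and Stein \cite{Hoe,ES} to treat a resolvent equation one degree at a time. A similar device is used for interacting particle systems \cite{LQSY}. The restart rule is the expanding truncation of Chen and Zhu \cite{CZ}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|x\|_H^2=x^THx$, and $\preceq$ for the semidefinite order. The minimizer of $F$ is $w^*$. Sample sizes are deterministic, all samples are independent, and $\E_k$ is the expectation given the samples of iterations $0,\dots,k-1$. We put
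\[
\cE(w)=\sqrt{2(F(w)-F(w^*))},\qquad G(w)=\|\nabla F(w)\|,\qquad \cE_k=\cE(w_k),\qquad G_k=G(w_k).
\]
A sequence $a_k\ge0$ tends to zero R-superlinearly if $a_k^{1/k}\to0$. Equivalently, it is dominated by a positive sequence whose successive ratios tend to zero.

\section{Subsampled Newton Methods}\label{sec2}

We take $F$ to be finite everywhere and use the following conditions.

\medskip\noindent{\bf Assumptions}
\begin{enumerate}
\item[A1] {\bf(Curvature)} Each $F_i$ is twice continuously differentiable, and $\bar\mu I\preceq\nabla^2F_i(w)\preceq\bar LI$ for all $w$, where $0<\bar\mu<\bar L$. We set $\kappa=\bar L/\bar\mu$, and let $\mu\ge\bar\mu$ be a strong convexity constant of $F$.
\item[A2] {\bf(Gradient noise at the solution)} $\E[\|\nabla F_i(w^*)\|^2]\le v^2<\infty$.
\item[A3] {\bf(Lipschitz Hessian)} $\|\nabla^2F(w)-\nabla^2F(z)\|\le M\|w-z\|$ for all $w,z$.
\end{enumerate}

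A1 and A3 are as in \cite{BBN}, where $\kappa$ is called $\hat\kappa^{\max}$. A2 is weaker than the uniform variance bound used there. Under A1, the functions $\cE$ and $G$ are Lipschitz, and $\cE(w)$, $G(w)$ and $\|w-w^*\|$ are within constant factors of each other.

Fix $w$, and let $H_i=\nabla^2F_i(w)$ and $H=\nabla^2F(w)$. Taking expectations in $(H_i-\bar\mu I)(\bar LI-H_i)\succeq0$ gives
\begin{equation}\label{var}
\E[(H_i-H)^2]\preceq(H-\bar\mu I)(\bar LI-H)\preceq\frac{(\kappa-1)^2}{4\kappa}H^2 .
\end{equation}
Let $\chi>0$ be any constant such that $\E[(H_i-H)^2]\preceq\chi H^2$ for all $w$. The value $(\kappa-1)^2/(4\kappa)$ is always admissible. So is $\sigma^2/\mu^2$ if $\|\E[(H_i-H)^2]\|\le\sigma^2$, as is assumed in \cite{BBN}.

\subsection{Failure of Unit Steps}

We first show that \eqref{B1} cannot simply be deleted.

\begin{prop}\label{cycle}
There is a problem with $d=1$, satisfying Assumptions A1--A4 of \cite{BBN}, on which iteration \eqref{iter} with $\alpha_k=1$ has $\inf_{k\ge1}\E[|w_k-w^*|]>0$. This holds for every $w_0$, all $|S_k|$, and all $|X_k|$ with $\sum_k1/|X_k|<\infty$.
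\end{prop}

\begin{proof}
Let $F'(0)=0$, $F''(w)=1+4\max\{1-|w|,0\}$ and $F_i(w)=F(w)-\xi_iw$, with $\xi_i$ standard normal. The sampled Hessians are exact, Lipschitz and between $1$ and $5$. The gradient variance is $1$ everywhere, and $w^*=0$.

For $|w|\ge1$ we have $F'(w)=w+2\operatorname{sign}w$ and $F''(w)=1$. Thus $|w_k|\ge1$ implies $w_{k+1}=-2\operatorname{sign}w_k+\xi_{X_k}$, where $\xi_{X_k}$ is the sample mean. Consider the independent events $|w_1|\ge1$ and $|\xi_{X_k}|\le1$, $k\ge1$. Each has positive probability, and $\Pr(|\xi_{X_k}|>1)\le1/|X_k|$ is summable. Hence with positive probability they all occur, and then $|w_k|\ge1$ for all $k\ge1$.
\end{proof}

\subsection{Global Superlinear Convergence}

Let $\cA=\{0\}\cup\{2^{-j}:j\ge0\}$, and let $Y_k$ be a further sample with $|Y_k|=|X_k|$. With $p_k$ as in \eqref{iter}, we define
\begin{equation}\label{safe}
\alpha_k\in\arg\min_{\alpha\in\cA}F_{Y_k}(w_k+\alpha p_k),\qquad
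w_{k+1}=\begin{cases}w_k+\alpha_kp_k&\text{if }\|w_k+\alpha_kp_k-w_0\|\le k+1,\\ w_0&\text{otherwise.}\end{cases}
\end{equation}
Ties are resolved in favor of the larger step. If $p_k$ is a descent direction for $F_{Y_k}$, then $\alpha_k$ is found by halving until the value stops decreasing. Otherwise the step is zero. No constant of the problem is needed.

For the analysis, let $\bar\alpha$ be the element of $\cA$ in $(1/(2\kappa),1/\kappa]$, and let $\theta=(1-1/(2\kappa^2))^{1/2}$. With $g=\nabla F(w)$ and $H_S=\nabla^2F_S(w)$, every vector $p$ satisfies
\begin{equation}\label{descent}
-g^Tp=p^TH_Sp\ge\|g\|^2/\bar L\quad\Longrightarrow\quad\cE(w+\bar\alpha p)\le\theta\,\cE(w).
\end{equation}
Indeed, $F(w+\bar\alpha p)-F(w)\le-\bar\alpha(1-\bar\alpha\kappa/2)\,p^TH_Sp\le-\|g\|^2/(4\kappa\bar L)$, and $\|g\|^2\ge\bar\mu\,\cE(w)^2$.

In the rest of this section, $C$ and $c$ are positive deterministic constants that do not depend on the iteration and may change from line to line.

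\begin{lem}\label{one}
Suppose that A1--A3 hold, and let $\{w_k\}$ be generated by \eqref{safe}. There are $k_0\ge1$ and random variables $s_k,\zeta_k\ge0$, determined by the samples of iterations $0,\dots,k$, such that for $k\ge k_0$,
\begin{gather}
\cE_{k+1}\le\theta\cE_k+\zeta_k,\qquad G_{k+1}\le(s_k+CG_k)G_k+\zeta_k,\label{two}\\
(\E_k[s_k^2])^{1/2}\le\sqrt{\chi/|S_k|}+C/|S_k|,\qquad\E[\zeta_k^2]\le Ck^2/|X_k|.\label{mom}
\end{gather}
\end{lem}

\begin{proof}
We drop the index $k\ge1$. Write $\hat w=w+\alpha p$, $G=\|g\|$, $H=\nabla^2F(w)$, $\bar p=-H_S^{-1}g$, and
\[
\nu=\|\nabla F_X(w)-g\|+\int_0^1\|\nabla F_Y(w+up)-\nabla F(w+up)\|\,du .
\]
Then $\|p-\bar p\|\le C\nu$. By A1 and A2, $\E[\|\nabla F_i(z)\|^2]\le(v+\bar L\|z-w^*\|)^2$ for each $z$. Since $\|w-w_0\|\le k$, this gives $\E_k[\|p\|^2]\le Ck^2$. Since $Y$ is independent of $p$, it also gives $\E_k[\nu^2]\le Ck^2/|X|$. We take $\zeta_k=C\nu$.

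\emph{The line search.} Let $w'=w+\alpha'p$ with $\alpha'\in\{1,\bar\alpha\}$. From $F_Y(\hat w)\le F_Y(w')$ we get $\cE(\hat w)^2-\cE(w')^2\le2\|p\|\nu$. If $\alpha\ne\alpha'$, then $|\alpha-\alpha'|\ge\alpha'/2$, so
\begin{equation}\label{plen}
\|p\|\le C\|\hat w-w'\|\le C\,(\cE(\hat w)+\cE(w')).
\end{equation}
Whether or not $\alpha=\alpha'$, we conclude that
\begin{equation}\label{comp}
\cE(\hat w)\le\cE(w')+C\nu .
\end{equation}
Taking $\alpha'=\bar\alpha$ and applying \eqref{descent} to $\bar p$ gives $\cE(\hat w)\le\theta\cE(w)+C\nu$. In particular, $G(\hat w)\le CG+C\nu$.

\emph{The gradient.} Let $t=\|(I-HH_S^{-1})g\|/G$, with $t=0$ if $g=0$. By A3,
\begin{equation}\label{unit}
G(w+p)\le(t+CG)G+C\nu .
\end{equation}
Suppose that $\alpha\ne1$. Then \eqref{plen} and \eqref{comp} with $\alpha'=1$, followed by \eqref{unit}, give
\[
G\le\bar L\|\bar p\|\le C_1(t+G)G+C_1\nu
\]
for some constant $C_1$. Hence $G\le2C_1\nu$ or $t+G\ge1/(2C_1)$, and the second alternative implies $1\le C(t^2+G)$. In both cases $G$, and therefore $G(\hat w)$, is at most $C(t^2+G)G+C\nu$. So for every value of $\alpha$,
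\[
G(\hat w)\le(s_k+CG)G+C\nu,\qquad s_k=t+Ct^2 .
\]

\emph{The moments of $t$.} The matrix $U=(H_S-H)H^{-1}$ is an average of $\beta=|S|$ independent centered matrices of norm at most $\kappa$. We have $HH_S^{-1}=(I+U)^{-1}$, which has norm at most $\kappa$, and
\[
I-HH_S^{-1}=(I+U)^{-1}U=U-(I+U)^{-1}U^2 .
\]
Thus $tG\le\kappa\|Ug\|$ and $tG\le\|Ug\|+\kappa\|U^2g\|$. By the definition of $\chi$, $\E_k[\|Ug\|^2]\le\chi G^2/\beta$. When $\E_k[\|Ug\|^4]$ and $\E_k[\|U^2g\|^2]$ are expanded, every term in which some index occurs just once vanishes, and at most $3\beta^2$ terms remain. These expectations are therefore at most $CG^4/\beta^2$ and $CG^2/\beta^2$. This proves \eqref{mom}.

\emph{The restart.} Choose $k_0$ so that $\|z-w_0\|>k_0$ implies $\cE(z)\ge\cE_0$ and $G(z)\ge G_0$. For $k\ge k_0$ we then have $\cE_{k+1}\le\cE(\hat w)$ and $G_{k+1}\le G(\hat w)$, and \eqref{two} follows.
\end{proof}

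The role of \eqref{B1} in \cite{BBN} is to control the quadratic term in a bound like the second one in \eqref{two}. We control that term along each sample path by means of the first bound, starting from the last iteration at which the noise was significant. The rate is expressed through
\begin{equation}\label{tau}
\tau_k=\sum_{j=0}^{k-1}\frac1{|X_j|}\prod_{j<i<k}\frac{\chi}{|S_i|},\qquad\text{so that}\qquad\tau_{k+1}=\frac{\chi}{|S_k|}\tau_k+\frac1{|X_k|}.
\end{equation}

\begin{thm}[{\bf Superlinear convergence}]\label{super}
Suppose that A1--A3 hold and that $|S_k|\to\infty$. Let $\{w_k\}$ be generated by \eqref{safe} from any $w_0$.
\begin{enumerate}
\item[(i)] If $\log|S_k|=o(\sqrt k)$, then $\E[\|w_k-w^*\|^2]\le\exp(o(k))\,\tau_k$.
\item[(ii)] If $|X_k|^{1/k}\to\infty$, then $\E[\|w_k-w^*\|^2]\to0$ R-superlinearly, whatever the growth rate of $|S_k|$.
\end{enumerate}
\end{thm}

\begin{proof}
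Fix $K>k_0$. Let $j$ be the last index in $[k_0,K-1]$ with $(K+1)\zeta_j>\min\{\cE_{j+1},G_{j+1}\}$. If there is none, let $j=k_0-1$, with the convention $\zeta_{k_0-1}=1$. In either case $G_{j+1}\le CK\zeta_j$, and the restart rule gives $\cE_{j+1}\le CK$.

For $j<i<K$, the terms $\zeta_i$ in \eqref{two} can be absorbed in the left-hand sides:
\[
\cE_{i+1}\le(1+1/K)\,\theta\cE_i,\qquad G_{i+1}\le(1+1/K)(s_i+CG_i)G_i .
\]
Since $(1+1/K)^K\le3$, the first inequality gives $G_i\le CK\theta^{i-j}$. The second then gives
\[
G_K\le CK\zeta_j\prod_{j<i<K}(s_i+CK\theta^{i-j}).
\]
The index $j$ is random, so we bound the square of the right side by its sum over all $j\in[k_0-1,K-1]$. Let $\beta_i$ be any numbers with $1\le\beta_i\le|S_i|$. Conditioning successively and using \eqref{mom}, we obtain
\[
\E[G_K^2]\le CK^4\sum_{j=k_0-1}^{K-1}\frac1{|X_j|}\prod_{j<i<K}\frac{\chi}{\beta_i}\Big(1+\frac C{\sqrt{\beta_i}}\Big)^2\big(1+B\theta^{i-j}\big)^2,
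\qquad B=CK\max_{i<K}\sqrt{\beta_i}\ge2 .
\]
If $\beta_i\to\infty$, then $\prod_{i<K}(1+C/\sqrt{\beta_i})=\exp(o(K))$. Moreover $\prod_{l\ge1}(1+B\theta^l)\le\exp(C\log^2B)$, because $O(\log B)$ factors have $B\theta^l>1$ and the others have a bounded product. This is $\exp(o(K))$ if $\log\beta_i=o(\sqrt i)$. The choice $\beta_i=|S_i|$ proves (i).

For (ii), choose $\beta_i=\min\{|S_i|,i+1\}$. We get $\E[G_K^2]\le\exp(o(K))\,\tau_K'$, where $\tau'_k$ is \eqref{tau} with $\beta_i$ in place of $|S_i|$. For each $\epsilon>0$ and all large $k$, we have $\tau'_{k+1}\le\frac12\epsilon\tau'_k+\frac12\epsilon^{k+1}$. Hence $\tau'_k=O(\epsilon^k)$.
\end{proof}

\subsection{Optimality of the Rate}

A single quadratic shows that neither the rate nor the sampling conditions can be improved. Fix $\kappa>1$, and let $d=1$, $w_0=1$ and
\begin{equation}\label{ex}
F_i(w)=\tfrac12h_iw^2-\xi_iw .
\end{equation}
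Here $\xi_i$ is standard normal and independent of $h_i$, and $h_i$ equals $\kappa$ with probability $1/(\kappa+1)$ and $1$ otherwise. Then $w^*=0$, and $h_i$ has mean $h=2\kappa/(\kappa+1)$ and variance $\chi h^2$, where $\chi=(\kappa-1)^2/(4\kappa)$.

\begin{thm}\label{lower}
Apply \eqref{safe}, or \eqref{iter} with unit steps, to problem \eqref{ex}, and let $m_k=\min\{|w_k|,1\}$.
\begin{enumerate}
\item[(i)] $\E[m_{k+1}^2]\ge c/|X_k|$ for all $k$.
\item[(ii)] If $|S_k|$ is bounded, then $\E[m_k^2]\ge c^k$.
\item[(iii)] If $|S_k|\to\infty$, then $\E[m_k^2]\ge\exp(-o(k))\,\tau_k$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition on $w=w_k$, and write $n=|X_k|$ and $\beta=|S_k|$. With subscripts denoting sample means, $p=(\xi_X-h_Xw)/h_S$. Since $w_0=1$, we have $m_{k+1}\ge\min\{|w+\alpha_kp|,1\}$. In bounding the right side we may assume, by symmetry, that $w\ge0$.

(i) Suppose that $w\le n^{-1/2}$. With probability at least $c$, both $\sqrt n\,\xi_X\in[2\kappa,3\kappa]$ and $\sqrt n\,\xi_Y\ge4\kappa^2$. Then $p\ge n^{-1/2}$, and $w+p$ does not exceed the minimizer $\xi_Y/h_Y$ of $F_Y$. Hence $\alpha_k=1$ and $m_{k+1}\ge n^{-1/2}$.

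Suppose next that $w>n^{-1/2}$. With probability at least $2/3$ we have $|\xi_X|\le n^{-1/2}$, and then $w+\alpha p\ge w/2$ for all $\alpha\le1/(4\kappa)$. For each of the finitely many larger $\alpha\in\cA$, the variable $w+\alpha p$ is normal given $h_X$ and $h_S$, with standard deviation at least $n^{-1/2}/(4\kappa^2)$. For small $c$, the probability that one of these variables lies within $cn^{-1/2}$ of zero is at most $1/3$. In both cases, for a constant $c_0>0$ depending only on $\kappa$,
\begin{equation}\label{floor}
\E_k[m_{k+1}^2]\ge c_0/n .
\end{equation}

(ii) For $w>0$, let $\eta=h_X-h-\xi_X/w$. This variable is independent of $h_S$, and $\E_k[\eta^2]\le C/(nm_k^2)$. Moreover,
\[
m_{k+1}\ge m_kV,\qquad V=\min_{\alpha\in\cA}|1-\alpha(h+\eta)/h_S|\le1 .
\]
If $nm_k^2$ exceeds a large constant, then with probability at least $\frac12(\kappa+1)^{-\beta}$ we have $h_S=\kappa$ and $h+\eta\le(h+\kappa)/2$, so that $V\ge c$. Otherwise we use \eqref{floor}. Thus $\E_k[m_{k+1}^2]\ge c_\beta m_k^2$, with $c_\beta>0$ depending only on $\beta$ and $\kappa$. This proves (ii).

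(iii) We claim that one may take $c_\beta=(1-o(1))\chi/\beta$ as $\beta\to\infty$. By \eqref{floor}, we need only consider $(w,n)$ with $c_0/n<\chi m_k^2/\beta$, and for these $\beta\,\E_k[\eta^2]\le C$. Any sequence of such triples $(\beta,w,n)$ with $\beta\to\infty$ has a subsequence along which $\sqrt\beta\,\eta/h$ converges in distribution to some $\eta'$. Since $(h+\eta)/h_S\to1$ in probability, the minimum defining $V$ is attained at $\alpha=1$ with probability tending to one. By the central limit theorem, $\sqrt\beta\,V$ converges in distribution to $|\sqrt\chi\,\xi-\eta'|$, where $\xi$ is standard normal and independent of $\eta'$. The limit has second moment at least $\chi$, so Fatou's lemma proves the claim.

Hence there are $\epsilon_i\in[0,1)$, tending to zero, such that for every $j<k$,
\[
\E[m_k^2]\ge\frac{c_0}{|X_j|}\prod_{j<i<k}(1-\epsilon_i)\frac{\chi}{|S_i|}.
\]
Averaging over $j$ gives (iii).
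\end{proof}

Since $m_k^2\le\min\{|w_k|,w_k^2\}$, the last two theorems combine as follows.

\begin{cor}
Let $|S_k|$ be nondecreasing. Method \eqref{safe} converges R-superlinearly, in mean or in mean square, on every problem satisfying A1--A3 if and only if $|S_k|\to\infty$ and $|X_k|^{1/k}\to\infty$.
\end{cor}

\section{Inexact Newton-CG Method}\label{sec3}

We now suppose that gradients and function values are exact, as is natural for a finite sum, and that $|S_k|=\beta$ is constant. In this setting \eqref{B1} already fails on problem \eqref{ex}. With unit steps and $\beta\ge2$, the iterate $w_k$ is a product of $k$ independent copies of $1-h/h_S$, whose modulus is not constant. The ratio $\E[w_k^2]/(\E[|w_k|])^2$ therefore grows geometrically. Our aim is to dispense with \eqref{B1} and to find the smallest $\beta$ that guarantees a given rate.

\subsection{Worst-Case Error of One Step}

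After scaling, let $H_1,\dots,H_\beta$ be independent, identically distributed symmetric matrices with $I\preceq H_i\preceq\kappa I$. Let $H$ be their expectation and $H_S$ their average. Define
\begin{equation}\label{rho}
\rho(\beta,\kappa)=\sup\frac{\E[\|e-\psi\|_H^2]}{\|e\|_H^2},\qquad\psi=H_S^{-1}He,\qquad q=\frac{\kappa-1}\beta,
\end{equation}
where the supremum is over all dimensions, all such distributions and all vectors $e\ne0$. For quadratic components and $e=w-w^*$, the ratio is the expected factor by which a unit step multiplies $F(w)-F(w^*)$.

We equip vector-valued functions of $H_1,\dots,H_\beta$ with the inner product $\langle x,y\rangle=\E[x^Ty]$. Let $\Pi_i$ denote averaging over $H_i$, and let $\Delta_i=\mathrm{Id}-\Pi_i$. These are commuting orthogonal projections. The component of $\psi$ of degree $m$ is
\[
\psi_m=\sum_{\mathcal I\subset\{1,\dots,\beta\},\ |\mathcal I|=m}\ \prod_{i\in\mathcal I}\Delta_i\prod_{i\notin\mathcal I}\Pi_i\ \psi,\qquad0\le m\le\beta .
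\]
The components sum to $\psi$ and are orthogonal, also after multiplication by a fixed matrix. They satisfy $\psi_0=\E[\psi]$ and $\sum_i\Delta_i\psi_m=m\psi_m$. With $B_i=H_i-I$ and $\Sigma=H-I$, we set
\begin{align*}
P_m&=\langle\psi_m,\psi_m\rangle,&
Q_m&=\frac1\beta\sum_i\langle\Pi_i\psi_m,B_i\Pi_i\psi_m\rangle=\Big(1-\frac m\beta\Big)\langle\psi_m,\Sigma\psi_m\rangle,\\
Z_m&=\frac1\beta\sum_i\langle\Delta_i\psi_m,B_i\Delta_i\psi_m\rangle,&
J_m&=-\frac1\beta\sum_i\langle\Pi_i\psi_m,B_i\Delta_i\psi_{m+1}\rangle,
\end{align*}
and $W_m=Q_m-J_m$. Here $\psi_{\beta+1}=0$, so $Q_\beta=J_\beta=W_\beta=0$. The equation $H_S\psi=He$ couples only adjacent degrees, which leads to the following scalar inequalities.

\begin{lem}\label{chain}
Let $0\le m<\beta$ and $\ell=q(m+1)$. Then $W_m\ge0$ and
\begin{equation}\label{flux}
W_{m+1}+P_{m+1}=J_m-Z_{m+1}.
\end{equation}
Moreover, there is $u\in[0,\ell]$ such that $Q_m=(1+u)W_m$ and, for all $\omega\ge\pi\ge0$,
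\begin{equation}\label{transfer}
\omega W_{m+1}+\pi P_{m+1}\le\frac u{1+u}\Big[\pi+(\omega-\pi)\Big(1-\frac u\ell\Big)\Big]W_m .
\end{equation}
\end{lem}

\begin{proof}
Multiplication by $B_i$ commutes with $\Pi_j$ for $j\ne i$. Hence $\Pi_iB_i\Pi_i$ and $\Delta_iB_i\Delta_i$ preserve the degree, $\Delta_iB_i\Pi_i$ raises it by one, and $\Pi_iB_i\Delta_i$ lowers it by one. Since $H_S\psi$ is deterministic,
\[
0=\langle\psi_{m+1},H_S\psi\rangle=P_{m+1}+Q_{m+1}+Z_{m+1}-J_m-J_{m+1},
\]
which is \eqref{flux}. The Cauchy--Schwarz inequality and $0\preceq B_i\preceq(\kappa-1)I$ give
\begin{equation}\label{cs}
J_m^2\le Q_mZ_{m+1},\qquad0\le Z_{m+1}\le\ell P_{m+1}.
\end{equation}
We argue by downward induction, assuming that $W_{m+1}\ge0$. By \eqref{flux} and \eqref{cs}, $J_m\ge(1+1/\ell)Z_{m+1}\ge0$, and therefore $J_m\le Q_m\ell/(1+\ell)$. Thus $W_m\ge0$, and there is $u\in[0,\ell]$ with $J_m=uW_m$ and $Q_m=(1+u)W_m$. By \eqref{cs}, $Z_{m+1}\ge u^2W_m/(1+u)$. We obtain \eqref{transfer} by substituting these relations into
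\[
\omega W_{m+1}+\pi P_{m+1}=\omega(J_m-Z_{m+1})-(\omega-\pi)P_{m+1}\le\omega J_m-\Big(\omega+\frac{\omega-\pi}\ell\Big)Z_{m+1}.\qedhere
\]
\end{proof}

Let $T_m=\sum_{j\ge m}\E[\|\psi_j\|_H^2]$, so that $T_1$ is the variance of $\psi$ in the $H$-norm. The next lemma bounds it in terms of $W_1$ and $P_1$.

\begin{lem}\label{tail}
Suppose that $q\le2/3$. Then
\begin{enumerate}
\item[(a)] $T_1\le(1+4q)W_1+(1+q)P_1$;
\item[(b)] $T_1\le(2+2q)W_1+P_1$ if $\beta\ge36$;
\item[(c)] $T_1\le2W_1+P_1$ if $\beta\ge12$ and $q\le1/4$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by downward induction that, for $1\le m\le\beta$,
\begin{equation}\label{ind}
Q_m+T_{m+1}\le(1+2q(m+1))W_m .
\end{equation}
Since $T_m=Q_m+\frac m\beta\langle\psi_m,\Sigma\psi_m\rangle+P_m+T_{m+1}$ and $\Sigma\preceq(\kappa-1)I$, inequality \eqref{ind} implies
\begin{equation}\label{ind2}
T_m\le(1+2q(m+1))W_m+(1+qm)P_m .
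\end{equation}
For $m=\beta$ both sides of \eqref{ind} vanish. For $m<\beta$, take $\ell$ and $u$ from Lemma~\ref{chain} and write $u=\ell(1-t)$. Apply \eqref{ind2} at $m+1$, and then \eqref{transfer} with $\omega=1+2\ell+2q$ and $\pi=1+\ell$:
\[
Q_m+T_{m+1}\le\Big\{1+u+\frac u{1+u}\big[1+\ell+(\ell+2q)t\big]\Big\}W_m .
\]
The expression in braces is at most $1+2\ell$ if and only if $(1-t)(1+2qt)\le1+t$, which is true for $q\le1$. This proves \eqref{ind}, and (a) is \eqref{ind2} with $m=1$.

Now let $\beta\ge3$ and $\lambda\ge4q+2(1+3q)/(\beta-2)$. By \eqref{ind} and $Q_2\le(1+3q)W_2$,
\[
T_2=Q_2+T_3+\frac2{\beta-2}Q_2+P_2\le(1+2q+\lambda)W_2+P_2 .
\]
We have $T_1-P_1=\frac\beta{\beta-1}Q_1+T_2$. Lemma~\ref{chain} with $m=1$ and $u=2q(1-t)$ therefore gives
\begin{align*}
T_1-P_1&\le\Big\{\frac\beta{\beta-1}(1+u)+\frac u{1+u}\big[1+(2q+\lambda)t\big]\Big\}W_1\\
&=\Big\{2+2q-\frac1{1+u}\Big[1-\frac{(1+u)^2}{\beta-1}-2qt\big(\lambda(1-t)-1\big)\Big]\Big\}W_1 .
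\end{align*}
The last square bracket is at least $1-\Lambda$, where
\[
\Lambda=\frac{(1+2q)^2}{\beta-1}+\frac{q(\lambda-1)^2}{2\lambda}.
\]
In case (b) we may take $\lambda=3$, and $\Lambda\le\frac7{45}+\frac49<1$. In case (c) we may take $\lambda=\frac32$, and $\Lambda\le\frac9{44}+\frac1{48}<\frac14$. The coefficient of $W_1$ is then at most $\frac52-\frac23\cdot\frac34=2$.
\end{proof}

To state the main result of this section, we define for $1\le h\le\kappa$
\[
b(h)=\frac{\kappa-h}{\beta h},\qquad a(h)=(h-1)\,b(h),\qquad\phi(h)=\frac{a(h)(1+a(h))}{(1+b(h))^2}.
\]
We record that
\begin{equation}\label{amax}
\max_ha(h)=a(\sqrt\kappa)=q\,\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad b(\sqrt\kappa)=\frac q{\sqrt\kappa+1}.
\end{equation}

\begin{thm}[{\bf Worst-case contraction}]\label{step}\leavevmode
\begin{enumerate}
\item[(i)] For all $\beta$ and $\kappa$, $\ \rho(\beta,\kappa)\ge\max_{1\le h\le\kappa}\phi(h)$.
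\item[(ii)] If $\beta\ge\frac32(\kappa-1)$, then $\rho(\beta,\kappa)\le q+q^2$.
\item[(iii)] If $\kappa\ge4$ and $\beta\ge4(\kappa-1)$, then $\rho(\beta,\kappa)=\max_{1\le h\le\kappa}\phi(h)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $e$ be the first coordinate vector of $\R^d$, and let $f_i$ be uniformly distributed on the other coordinate vectors and their negatives. Set
\[
H_i=I+z_iz_i^T,\qquad z_i=\sqrt{h-1}\,e+\sqrt{\kappa-h}\,f_i .
\]
Then $I\preceq H_i\preceq\kappa I$ and $He=he$. As $d\to\infty$, the vectors $f_1,\dots,f_\beta$ are orthonormal with probability tending to one. On this event, $e$ and $f=\beta^{-1/2}\sum_if_i$ are an orthonormal basis of an invariant subspace of $H_S$. With $a=a(h)$ and $b=b(h)$,
\begin{equation}\label{extremal}
H_S\big|_{\operatorname{span}\{e,f\}}=\begin{bmatrix}h&\sqrt{ha}\\\sqrt{ha}&1+a+b\end{bmatrix},\qquad\psi-e=\frac{ae-\sqrt{ha}\,f}{1+b}.
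\end{equation}
Since $e^THf=0$ and $\|f\|_H\ge1$, we get $\|\psi-e\|_H^2\ge\phi(h)\|e\|_H^2$ on this event. This proves (i).

We turn to the upper bounds. On an eigenspace of $H$ with eigenvalue $1$ or $\kappa$, each $H_i$ agrees with $H$ almost surely and the step is exact. We may therefore assume that the eigenvalues $h_j$ of $H$ lie in $(1,\kappa)$. Let $y=\psi_0-e$. The entries of $H_S-H$ have degree one, so
\begin{equation}\label{mean}
\frac1\beta\sum_i\E[B_i\Delta_i\psi_1]=\E[(H_S-H)\psi_1]=\E[(H_S-H)\psi]=-Hy .
\end{equation}
In particular, $J_0=(e+y)^THy$. For every fixed vector $x$, \eqref{mean} and \eqref{var} give
\begin{align*}
0&\le\frac1\beta\sum_i\langle\Delta_i\psi_1+x,B_i(\Delta_i\psi_1+x)\rangle=Z_1-2x^THy+x^T\Sigma x,\\
0&\le\E[\|\psi_1+(H_S-H)x\|^2]\le P_1-2x^THy+\beta^{-1}x^T\Sigma(\kappa I-H)x .
\end{align*}
Let $y_j$ and $e_j$ be the coordinates of $H^{1/2}y$ and $H^{1/2}e$ in an orthonormal eigenbasis of $H$, and let $a_j=a(h_j)$ and $b_j=b(h_j)$. Minimizing over $x$ yields
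\[
Z_1\ge\sum_j\Big(1+\frac{b_j}{a_j}\Big)y_j^2,\qquad P_1\ge\sum_j\frac{y_j^2}{a_j}.
\]
By \eqref{flux}, the first of these implies $W_1+P_1\le\sum_j(e_jy_j-y_j^2b_j/a_j)$.

Suppose that $T_1\le\omega W_1+\pi P_1$ with $\omega>\pi+\max_ha(h)$. Then
\begin{align*}
\E[\|\psi-e\|_H^2]=\sum_jy_j^2+T_1&\le\sum_jy_j^2+\omega(W_1+P_1)-(\omega-\pi)P_1\\
&\le\sum_j\big(\omega e_jy_j-D(h_j)y_j^2\big),
\end{align*}
where $D=(\omega(1+b)-\pi-a)/a>0$. Maximizing over each $y_j$, we obtain
\begin{equation}\label{master}
\E[\|\psi-e\|_H^2]\le\frac{\omega^2}{4\min_{1<h<\kappa}D(h)}\,\|e\|_H^2 .
\end{equation}
Since $W_1\ge0$, we are free to increase the coefficient of $W_1$ in Lemma~\ref{tail}.

(ii) If $a\le\bar a$ and $\omega=2(\pi+\bar a)$, the factor in \eqref{master} is at most $\bar a(\pi+\bar a)$. If $\kappa>25$, then $\beta\ge36$, and Lemma~\ref{tail}(b) allows $\pi=1$ and $\bar a=q$. This gives $q+q^2$. If $\kappa\le25$, then \eqref{amax} allows $\bar a=2q/3$. Lemma~\ref{tail}(a) allows $\pi=1+q$, because $\omega=2+10q/3\ge1+4q$. This gives $\frac23q+\frac{10}9q^2\le q+q^2$.

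(iii) Lemma~\ref{tail}(c) allows $\pi=1$ and any $\omega\in[2,2+2q]$. In partial fractions,
\[
D(h)=\frac{D_1}{h-1}+\frac{D_2}{\kappa-h}-1,\qquad D_1=\omega+\frac{\omega-1}q,\qquad D_2=\frac{\kappa(\omega-1)}q .
\]
The minimizer $h_\omega$ of $D$ satisfies $(\kappa-h_\omega)/(h_\omega-1)=\sqrt{D_2/D_1}\le\sqrt\kappa$. So it depends continuously on $\omega$, and $h_\omega\ge\sqrt\kappa\ge2$. It follows that $b(h_\omega)\le a(h_\omega)\le q$. The continuous map
\[
\omega\mapsto\frac{2(1+a(h_\omega))}{1+b(h_\omega)}
\]
thus sends $[2,2+2q]$ into itself and has a fixed point. At that point the factor in \eqref{master} equals $\phi(h_\omega)$. Together with (i), this proves (iii).
\end{proof}

Taking $h=\sqrt\kappa$ in (i) and using \eqref{amax}, we see that, uniformly for $q\le2/3$,
\[
\big(1-O(\kappa^{-1/2})\big)(q+q^2)\le\rho(\beta,\kappa)\le q+q^2 .
\]
In particular, a unit step reduces the expected objective on every quadratic problem once $\beta>\frac{1+\sqrt5}2(\kappa-1)$, and no smaller constant has this property for all $\kappa$.

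The choice of norm matters. For $h=(\kappa+1)/2$, formula \eqref{extremal} gives $\|\psi-e\|^2\ge(\kappa-1)^2/(16\beta)$. Thus order $\kappa^2$ samples, as in \cite{BBN}, are needed to halve the \emph{Euclidean} error in a single step. We show next that order $\kappa$ samples give the same rate along the sequence of iterates.

\subsection{Linear Convergence}

Let $p_k^r$ be the result of $r\ge1$ CG iterations, started at zero, on the system $\nabla^2F_{S_k}(w_k)p=-\nabla F(w_k)$. We consider the method
\begin{equation}\label{ncg}
w_{k+1}=w_k+\alpha_kp_k^r,\qquad\alpha_k\in\arg\min_{\alpha\in\cA'}F(w_k+\alpha p_k^r),
\end{equation}
where $\cA'$ is either $\cA$ or $\{0,1\}$. The second choice takes the unit step unless it would increase $F$.

\begin{lem}\label{cglem}
Suppose that A1 and A3 hold, and let $\epsilon_k=M\cE_k/\mu^{3/2}$. The iterates of \eqref{ncg} satisfy
\[
(\E_k[\cE_{k+1}^2])^{1/2}\le(1+\epsilon_k)^2\Big(\sqrt{\rho(\beta,\kappa)}+2\kappa\exp(-2r/\sqrt\kappa)+\frac{\epsilon_k}2\Big)\cE_k .
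\]
\end{lem}

\begin{proof}
Let $H=\nabla^2F(w_k)$, $H_S=\nabla^2F_{S_k}(w_k)$, $g=\nabla F(w_k)$, $e=H^{-1}g$, $\psi=H_S^{-1}g$ and $x=w_k-w^*$. The level set $\{\cE\le\cE_k\}$ lies within $\cE_k/\sqrt\mu$ of $w^*$. By A3, $\nabla^2F\preceq(1+2\epsilon_k)H$ on this set, and hence $\cE(z)\le(1+\epsilon_k)\|z-w^*\|_H$ there. The segment from $w^*$ to $w_k+p_k^r$ contains a point $z$ with $\cE(z)=\min\{\cE_k,\cE(w_k+p_k^r)\}\ge\cE_{k+1}$. Therefore
\begin{equation}\label{three}
\cE_{k+1}\le(1+\epsilon_k)\|x+p_k^r\|_H\le(1+\epsilon_k)\big(\|x-e\|_H+\|e-\psi\|_H+\|\psi+p_k^r\|_H\big).
\end{equation}
By A3, the first term satisfies $\|x-e\|_H\le M\|x\|^2/(2\sqrt\mu)\le\epsilon_k\cE_k/2$. Also $\|x\|_H^2\le\cE_k^2+M\|x\|^3\le(1+\epsilon_k)\cE_k^2$, so that $\|e\|_H\le(1+\epsilon_k)\cE_k$. The second term has mean square at most $\rho(\beta,\kappa)\|e\|_H^2$. For the third, we use $H\preceq\kappa H_S$ and the classical CG error bound \cite{GV}:
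\[
\|\psi+p_k^r\|_H\le\sqrt\kappa\,\|\psi+p_k^r\|_{H_S}\le2\sqrt\kappa\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^r\|\psi\|_{H_S}\le2\kappa\exp(-2r/\sqrt\kappa)\|e\|_H .
\]
Minkowski's inequality applied to \eqref{three} completes the proof.
\end{proof}

\begin{thm}\label{cg}
Suppose that A1 and A3 hold, and let $\{w_k\}$ be generated by \eqref{ncg} with
\[
\beta\ge5(\kappa-1),\qquad r\ge\tfrac12\sqrt\kappa\,\log(400\kappa).
\]
If $\epsilon_0\le1/400$, then for all $k$,
\begin{equation}\label{quarter}
\E_k[F(w_{k+1})-F(w^*)]\le\tfrac14\,(F(w_k)-F(w^*)),
\end{equation}
and consequently $\E[\|w_k-w^*\|]\le2^{-k}\sqrt\kappa\,\|w_0-w^*\|$. If $\cA'=\cA$, then for an arbitrary $w_0$, inequality \eqref{quarter} holds for all $k\ge4\kappa^2\log(400\epsilon_0)$.
\end{thm}

\begin{proof}
Theorem~\ref{step}(ii) gives $\sqrt{\rho(\beta,\kappa)}\le\sqrt{0.24}<0.49$. When $\epsilon_k\le1/400$, the factor in Lemma~\ref{cglem} is thus at most $1.0025^2\,(0.49+0.005+0.00125)<1/2$. The sequence $\epsilon_k$ is nonincreasing, so the local statement follows.

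The CG iterate minimizes the quadratic model over a subspace that contains $g$. Hence $-g^Tp_k^r=\|p_k^r\|_{H_S}^2\ge\|g\|^2/\bar L$. If $\cA'=\cA$, then \eqref{descent} gives $\epsilon_k\le\theta^k\epsilon_0\le\exp(-k/(4\kappa^2))\,\epsilon_0$ on every sample path. This proves the global statement.
\end{proof}

For $\cA'=\{0,1\}$, the constant $5$ cannot be lowered to $4.8$, even with exact linear solves. Indeed, $q+q^2>1/4$ at $q=1/4.8$, so the example in Theorem~\ref{step}(i) violates \eqref{quarter} when $\kappa$ and $d$ are large.

A shift of the sampled Hessian extends the local result to components that are only convex.

\begin{cor}\label{shift}
Suppose that A3 holds, that A1 holds with $\bar\mu=0$, and that $F$ is $\mu$-strongly convex with $\mu>0$. Let $\hat\kappa=\bar L/\mu$ and $\kappa'=1+4\hat\kappa$. Run \eqref{ncg} with $\nabla^2F_{S_k}(w_k)+\frac\mu4I$ in place of the sampled Hessian, and with $\beta\ge52\hat\kappa$ and $r\ge\frac12\sqrt{\kappa'}\log(400\kappa')$. If $\epsilon_0\le1/400$, then \eqref{quarter} holds for all $k$.
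\end{cor}

\begin{proof}
Let $H'=H+\frac\mu4I$, $e'=(H')^{-1}g$ and $\psi=(H_S+\frac\mu4I)^{-1}g$. Then $\|e-e'\|_H\le\frac15\|e\|_H$ and $\|e'\|_{H'}\le\|e\|_H$. The shifted components have eigenvalues in $[\mu/4,\kappa'\mu/4]$, and $(\kappa'-1)/\beta\le1/13$. By Theorem~\ref{step}(ii) and $H\preceq H'$,
\[
(\E_k[\|e-\psi\|_H^2])^{1/2}\le\Big(\frac15+\frac{\sqrt{14}}{13}\Big)\|e\|_H\le0.49\,\|e\|_H .
\]
The other terms in \eqref{three} are bounded as before, with $\kappa'$ in place of $\kappa$.
\end{proof}

\section{Comparison with Other Results}

Table~\ref{tab} lists sizes of a uniform Hessian sample that guarantee the local rate $1/2$. As above, $\hat\kappa=\bar L/\mu$, which is at most $\kappa$ under A1.

\begin{table}[htp]
\centering
\caption{Hessian samples per iteration for the local rate $1/2$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
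Reference&Sample size&Type of guarantee\\\hline
\cite[Theorem 3.2]{BBN}&$64\sigma^2/\bar\mu^2$, up to $16(\kappa-1)^2$&expectation, assuming \eqref{B1}\\
\cite{RM}&$O(\hat\kappa^2\log(d/\delta))$&probability $1-\delta$ per iteration\\
\cite{YLZ}&$O(\hat\kappa\log(d/\delta))$&probability $1-\delta$ per iteration\\
Theorem~\ref{cg}&$5(\kappa-1)$&mean square\\
Corollary~\ref{shift} (shifted)&$52\hat\kappa$&mean square\\\hline
\end{tabular}
\end{table}

One iteration in Theorem~\ref{cg} uses $\beta r=O(\kappa^{3/2}\log\kappa)$ component Hessian-vector products. The corresponding dimension-free estimate in \cite{BBN} is $O(\kappa^{5/2}\log\kappa)$.

The guarantees in the table are not identical. The first two rows contract the Euclidean error, whereas the others contract the Hessian norm or the objective. The first row is the smallest when $\sigma^2$ is much less than $\bar\mu\bar L$. The bounds in probability control the sampled Hessian in all directions, which ours do not. Finally, the comparison is among subsampled Newton methods, and we claim no advantage in total work over variance-reduced gradient methods.

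\section{Final Remarks}

The moment condition \eqref{B1} cannot be dropped for unit steps, but it is not needed once the step is safeguarded. With sampled gradients, the worst-case mean square error then follows the recursion \eqref{tau} up to a subexponential factor, provided that $|S_k|\to\infty$ and $\log|S_k|=o(\sqrt k)$. With exact gradients, the worst-case contraction of a step is governed by $q+q^2$ in every dimension.

Some questions remain. Outside the range of Theorem~\ref{step}(iii) we do not know $\rho(\beta,\kappa)$ exactly. The constant $(1+\sqrt5)/2$ is optimal for a decrease at every step, but a smaller one may suffice for convergence of the whole sequence. Our proofs also use independence, and so do not cover sampling without replacement or averaged Hessians.

\end{document}
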